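\documentclass[10pt]{amsart}
\usepackage{amssymb,array}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}
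\newcommand{\cB}{\mathbf{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cG}{\mathbf{G}}
\newcommand{\cH}{\mathbf{H}}
\newcommand{\cT}{\mathbf{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Biliaison Complexes and Realizability of Tor Algebras]{Products on Length 3 Biliaison Complexes and the Realizability Question for Tor Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tor-algebras, DG-algebras, realizability question, biliaison, free resolutions}
\subjclass{13D02, 13D07, 13C40}

\begin{abstract}
We give a complete answer to Avramov's realizability question: for every grade and all Betti numbers, we list the Tor-algebra classes that occur for quotients of projective dimension $3$ of regular local rings. There is no Cohen--Macaulay hypothesis and no restriction on the residue field, and each entry of the list is realized in every regular local ring of dimension at least $3$. The main tool is an explicit length $3$ resolution attached to an elementary biliaison, on which enough products can be computed to both raise and lower the parameters of a Tor-algebra.
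\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a regular local ring and $I$ an ideal with $\pd_R R/I=3$. The minimal free resolution
$$F_\bullet:\quad 0\to R^n\to R^{m+n-1}\to R^m\to R$$
of $R/I$ is a differential graded (DG) algebra by work of Buchsbaum and Eisenbud \cite{BE}. We call $(m,n)$ the \emph{format} of $I$. Weyman \cite{Wey} and Avramov, Kustin, and Miller \cite{AKM} proved that $A=\Tor^R_\bullet(R/I,k)$ belongs to one of the classes $\cC(3)$, $\cT$, $\cB$, $\cG(r)$ with $r\geq2$, or $\cH(p,q)$ with $p,q\geq 0$. The class determines the numbers
$$p=\rank_k A_1^2,\qquad q=\rank_k A_1A_2,\qquad r=\rank_k\big(A_2\to\Hom_k(A_1,A_3)\big).$$
Avramov \cite[Question 3.8]{Avr} asked the following, while also keeping track of the Cohen--Macaulay defect $3-\grade I$.

\begin{question}\label{q:real}
For which tuples $(m,n,p,q,r)$ does such an ideal exist?
\end{question}

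Most earlier work concerns grade $3$. Restrictions were found by Watanabe \cite{Wat}, Avramov \cite{AvrACI,Avr}, Brown \cite{Bro}, S\'anchez \cite{San}, and Christensen, Veliche, and Weyman \cite{CVW}; see \cite{CGH} for experiments. On the side of existence, VandeBogert \cite{Van} computed products on iterated trimming complexes and used them to realize families of classes $\cG$ and $\cH$, extending \cite{CVWtrim}. His rings of class $\cG(r)$ have $m-r\in\{3n-3,3n-5,3n-6\}$ \cite[Corollary 5.9]{Van}, and Ferraro and Hardesty \cite{FH} found further examples by trimming. Hardesty \cite{Har} settled the classes $\cT$ and $\cB$ in grade $3$, and realized $\cH(p,q)$ on the boundary lines $p=n-1$ and $q=m-4$. In characteristic zero, Guerrieri, Ni, and Weyman \cite[Sections 6 and 7]{GNW} proved upper bounds on $r$ conjectured in \cite{CVW} and studied the extremal class $\cG(m-3)$. Existence in the range $r\leq m-4$ is stated there as an expectation.

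In this paper we answer Question \ref{q:real} in full.

\begin{theorem}\label{thm:main}
Let $(R,\m,k)$ be a regular local ring of dimension at least $3$. For a given grade, format $(m,n)$ with $n\geq1$, and class, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Some regular local ring has an ideal with these data whose quotient has projective dimension $3$.
\item The ring $R$ has such an ideal contained in $\m^2$.
\item The data appear in the following list.
\end{enumerate}

\smallskip\noindent\textbf{Grade 3.}
\begin{itemize}[leftmargin=5em]
\item[$\cC(3)$:] $(m,n)=(3,1)$.
\item[$\cT$:] $m=4$ and $n\geq3$ is odd; or $m\geq5$ and $n\geq4$.
\item[$\cB$:] $m\geq5$ is odd and $n=2$; or $m\geq6$ and $n\geq3$.
\item[$\cG(r)$:] $n=1$ and $r=m\geq5$ is odd; or $n=2$ and $3\leq r=m-3$;\\ or $n=2$ and $r\leq m-5$; or $n\geq3$ and $r\leq m-4$.
\item[$\cH(p,q)$:] {\rm(i)} $m=n+2\geq4$ and $(p,q)=(m-1,n)$; or\\
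{\rm(ii)} $m=4$, $n\geq4$ is even, and $(p,q)=(3,0)$; or\\
{\rm(iii)} $m\geq5$, $n\geq2$, $p\leq\min\{m-1,n-1\}$, and $q\leq\min\{m-4,n\}$, where $m-q$ is even if $p=n-1$, where $n-p$ is odd if $q=m-4$, and where $q=2$ if $(n,p)=(2,1)$.
\end{itemize}

\noindent\textbf{Grade 2.}
\begin{itemize}[leftmargin=5em]
\item[$\cT$:] $m=3$ and $n\geq2$; or $m\geq4$ and $n\geq3$.
\item[$\cB$:] $(m,n)=(4,1)$; or $m\geq5$.
\item[$\cG(r)$:] $n=1$ and $3\leq r=m-2$; or $r\leq m-3$.
\item[$\cH(p,q)$:] $m=n+2$ and $(p,q)=(m-1,n)$; or\\ $p\leq\min\{m-1,n\}$ and $q\leq\min\{m-3,n\}$.
\end{itemize}

\noindent\textbf{Grade 1.} The class is $\cH(0,0)$ and $m\geq3$.
\end{theorem}

In grade $3$, the main new assertion is that all the listed classes $\cG(r)$ and $\cH(p,q)$ exist. The bounds on $r$ are obtained in every characteristic. For the classes $\cT$ and $\cH$ in grade $3$ we quote the known restrictions (Theorem \ref{thm:known}), and our constructions show that they are the only ones. In grade $2$ there are obstructions beyond the inequalities of \cite[Theorem 3.1]{Avr}. For instance, class $\cT$ with $n=2$ forces $m=3$, and class $\cG(m-2)$ forces $n=1$ and $m\geq5$.

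We follow the strategy of \cite{Van}, which is to compute products on a mapping cone and then pass to homology. In place of trimming we replace $I$ by an ideal $J$ with $J/(x_1,x_2)\cong I/(x_1,x_2)$, for a regular sequence $x_1,x_2\in I$. This is an elementary biliaison in the sense of Hartshorne \cite{Hart}. It includes the basic double links of Lazarsfeld and Rao \cite{LR}, and is modeled on the double links used by Watanabe \cite{Wat} for Gorenstein ideals. The operation can lower Betti numbers as well as raise them, so it gives obstructions as well as examples. It also applies to ideals that are not perfect. For Golod rings we use in addition the gradings by pairs of partitions introduced in \cite{GNW}.

Section \ref{sec:back} collects notation and the quoted results. In Section \ref{sec:complex} we construct the biliaison complex and compute products on it. Section \ref{sec:tor} describes the effect on Tor-algebra classes. In Section \ref{sec:ex} we build the examples and prove Theorem \ref{thm:main}.

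\section{Background, Notation, and Conventions}\label{sec:back}

\begin{notation}
Throughout, $(R,\m,k)$ is a regular local ring of dimension at least $3$. A bar denotes reduction modulo $\m$, and $\langle\,\cdot\,\rangle$ denotes a $k$-span. A proper ideal $I$ is \emph{admissible} if $\grade I\geq2$ and $\pd_RR/I\leq3$. Its format is $(m,n)=(\rank_kA_1,\rank_kA_3)$, where $A=\Tor^R_\bullet(R/I,k)$; here $n=0$ is allowed. An admissible ideal with $m\leq 2$ is a complete intersection of format $(2,0)$.
\end{notation}

Every free resolution $(F_\bullet,d)$ of $R/I$ of length at most $3$ with $F_0=R$ carries an associative graded-commutative DG-algebra structure in which odd elements square to zero \cite[Proposition 1.3]{BE}. Any such structure induces the product of $A=H(\overline{F_\bullet})$. For $e\in F_1$, $f,z\in F_2$, and $g\in F_3$, the Leibniz rule gives
\begin{equation}\label{eq:leib}
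e\cdot d(g)=d(e)g,\qquad z\cdot d(f)=-d(z)\cdot f,\qquad d(f)\cdot f=0.
\end{equation}
The last identity holds because $d(d(f)\cdot f)=-d(f)^2=0$ and $d$ is injective on $F_3$. We also use the acyclicity lemma \cite{PS}: a length $s$ complex of finite free modules is acyclic if it is acyclic at every prime of depth less than $s$.

\begin{theorem}[{\cite[Theorem 2.1]{AKM}, \cite[1.3, 1.4]{Avr}}]\label{thm:class}
If $\pd_RR/I=3$, then $A_1,A_2,A_3$ have bases $\{e_i\},\{f_i\},\{g_i\}$ whose nonzero products are, up to graded commutativity, one of the following:
\begin{align*}
\cC(3):&\quad e_2e_3=f_1,\ e_3e_1=f_2,\ e_1e_2=f_3,\quad e_if_i=g_1\ (i\leq3);\\
\cT:&\quad e_2e_3=f_1,\ e_3e_1=f_2,\ e_1e_2=f_3;\\
\cB:&\quad e_1e_2=f_3,\quad e_if_i=g_1\ (i\leq2);\\
\cG(r):&\quad e_if_i=g_1\ (i\leq r);\\
\cH(p,q):&\quad e_{p+1}e_i=f_i\ (i\leq p),\quad e_{p+1}f_{p+j}=g_j\ (j\leq q).
\end{align*}
The class is $\cC(3)$ exactly when $I$ is a complete intersection.
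\end{theorem}

\begin{definition}
The \emph{ranks} of $e\in A_1$ are $(p(e),q(e)):=(\rank_k eA_1,\rank_k eA_2)$. A nonzero $e$ of ranks $(0,0)$ is \emph{idle}. A \emph{functional} is a linear map $\gamma:A_3\to k$. Its \emph{rank} $\rho(\gamma)$ is the rank of the pairing $A_1\times A_2\to k$, $(e,f)\mapsto\gamma(ef)$.
\end{definition}

\begin{obs}\label{obs:ranks}
By Theorem \ref{thm:class}, the ranks of nonzero elements and of nonzero functionals are among the following.
$$\begin{array}{c|c|c|c|c|c}
&\cC(3)&\cT&\cB&\cG(r)&\cH(p,q)\\\hline
e&(2,1)&(2,0),\,(0,0)&(1,1),\,(0,0)&(0,1),\,(0,0)&(p,q),\,(1,0),\,(0,0)\\
\gamma&3&0&2,\,0&r,\,0&1,\,0
\end{array}$$
In class $\cH(p,q)$, the hyperplane $W=\langle e_i\mid i\neq p+1\rangle$ satisfies $W^2=WA_2=0$. Elements outside $W$ have ranks $(p,q)$, and elements of $W$ have ranks $(1,0)$ or $(0,0)$. Ranks $(1,0)$ occur if $p\geq1$, and idle elements exist if $p<m-1$. Consequently, for $n\geq 1$:
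\begin{enumerate}[(a)]
\item If $m\geq4$ and the ranks of $e$ are not $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$, or $(1,1)$, then the class is $\cH(p(e),q(e))$.
\item If $ee'\neq0$ and $e'\in A_1$ has ranks $(1,0)$, then the class is $\cH(p(e),q(e))$.
\item A functional of rank $1$ exists if and only if the class is $\cH(p,q)$ with $q\geq1$. A nonzero functional of rank $0$ exists if and only if $q<n$.
\item If three elements of $A_1$ have linearly independent pairwise products, then the class is $\cT$ or $\cC(3)$.
\end{enumerate}
\end{obs}

\begin{theorem}\label{thm:known}
Let $I\subseteq\m^2$ be perfect of grade $3$ and format $(m,n)$.
\begin{enumerate}[\rm(1)]
\item If $m=3$, the class is $\cC(3)$ and $n=1$. If $n=1$ and $m>3$, then $m$ is odd and the class is $\cG(m)$ \cite{BE,Wat}, \cite[2.3, 2.4]{CVW}.
\item If $m=4$, the class is $\cH(3,2)$ with $n=2$, or $\cT$ with $n\geq3$ odd, or $\cH(3,0)$ with $n\geq4$ even \cite{AvrACI}, \cite[Theorem 4.1]{CVW}.
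\item If $m\geq5$, $n=2$, and $p\geq1$, the class is $\cB$ with $m$ odd or $\cH(1,2)$ with $m$ even \cite{Bro}, \cite[Proposition 4.4]{CVW}.
\item If $m\geq5$ and the class is $\cT$, then $n\geq4$ \cite{Bro,San}, \cite[Theorem 3.2]{Har}.
\item In class $\cH(p,q)$, either $m=n+2$ and $(p,q)=(m-1,n)$, or else $p\leq n-1$ and $q\leq m-4$. In the second case, $p=n-1$ forces $m-q$ to be even and $q=m-4$ forces $n-p$ to be odd \cite[Theorem 1.1]{CVW}.
\end{enumerate}
\end{theorem}

The next lemma lets us compute products in $A$ without writing down a full DG-structure.

\begin{lemma}\label{lem:recog}
Let $I$ be admissible, and let $(F_\bullet,d)$ be a free resolution of $R/I$, not necessarily minimal, of length at most $3$ and with $F_0=R$.
\begin{enumerate}[\rm(1)]
\item Let $y\in F_1$ with $x=d(y)$, and let $\sigma$ be a degree $1$ map on $F_\bullet$ with $d\sigma+\sigma d=x$. Then $\overline\sigma$ induces multiplication by the class of $\overline y$ on $A$.
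\item Let $\gamma\in F_3^*$, and let $b:F_1\times F_2\to R$ be bilinear with
$$b(e,d(g))=d(e)\gamma(g)\quad\text{and}\quad b(d(f),f)=0$$
for all $e\in F_1$, $f\in F_2$, $g\in F_3$. Then $\overline b$ induces the pairing $(e,f)\mapsto\overline\gamma(ef)$ on $A_1\times A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a DG-algebra structure on $F_\bullet$.

(1) The difference between $\sigma$ and multiplication by $y$ is a degree $1$ cycle in $\Hom(F_\bullet,F_\bullet)$. It is null-homotopic because $F_\bullet$ is a resolution.

(2) By \eqref{eq:leib}, the form $\gamma(ef)$ satisfies the same two identities as $b$. Put $Z=d(F_2)$. The difference of the two forms is therefore $\delta(d(f))(e)$ for a map $\delta:Z\to F_1^*$ with $\delta(w)(w)=0$ for all $w\in Z$. It suffices to extend $\delta$ to $F_1$, since the difference then lies in $\m$ whenever $d(f)\in\m F_1$.

The obstruction to extending lies in $\Ext^1_R(I,F_1^*)\cong\Ext^2_R(R/I,R)\otimes F_1^*$. For a regular sequence $x_1,x_2\in I$, the module $\Ext^2_R(R/I,R)\cong\Hom_R(R/I,R/(x_1,x_2))$ embeds in $R/(x_1,x_2)$, so its associated primes have height $2$. We may thus localize at a prime of height $2$, where $Z$ is free. Consider the complex of free modules
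$$0\to\textstyle\bigwedge^2F_1^*\to\Hom(Z,F_1^*)\to\Sym^2(Z^*).$$
The first map restricts an alternating form, and the second sends $\delta$ to the quadratic form $w\mapsto\delta(w)(w)$. At primes of height at most $1$ we have $F_1\cong Z\oplus R$, and the complex is exact there. By the acyclicity lemma it is exact. Hence $\delta$ is the restriction of an alternating form on $F_1$.
\end{proof}

\section{Algebra Structure on Biliaison Complexes}\label{sec:complex}

\begin{setup}\label{set:main}
Let $I$ be admissible with minimal DG-algebra resolution $(F_\bullet,d)$. Let $y_1,y_2\in F_1$ be such that $x_1:=d(y_1)$, $x_2:=d(y_2)$ is a regular sequence, and put $z:=y_1y_2$. Let $\gamma\in F_3^*$ satisfy $\gamma(zF_1)\subseteq\m$; this is automatic unless $\overline z\neq 0$ and $I$ has class $\cC(3)$.

Each minimal prime $P$ of $(x_1,x_2)$ has height $2$, so $d:F_3\to F_2$ splits at $P$. Choose $\theta_P\in(F_2)_P^*$ with $\gamma=\theta_P\circ d$. Let $a\in\m$ be such that $a-\theta_P(z)$ is a unit of $R_P$ for each such $P$. Define
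$$\varphi:F_1\to R,\quad \varphi(e):=a\,d(e)-\gamma(ze),\qquad J:=(x_1,x_2)+\varphi(F_1).$$
\end{setup}

\begin{remark}\label{rk:lift}
Any classes $\overline{y_1},\overline{y_2}\in A_1$ and any functional $\overline\gamma$ with $\overline\gamma(\overline{y_1}\,\overline{y_2}A_1)=0$ lift to data as in Setup \ref{set:main}. Indeed, $d(\m F_1)=\m I$ has grade at least $2$. By coset prime avoidance \cite[Theorem 124]{Kap}, we can adjust $y_1$ and then $y_2$ by elements of $\m F_1$ so that $x_1,x_2$ is regular. Next choose $u\in\m$ outside all the primes $P$. For $N\neq N'$ we have $u^N-u^{N'}\notin P$, so $a=u^N$ works for all but finitely many $N\geq1$.
\end{remark}

\begin{definition}
The \emph{biliaison complex} $(E_\bullet,\ell)$ associated to Setup \ref{set:main} has $E_0=R$ and
$$E_1=F_1\oplus R\eps_1\oplus R\eps_2,\qquad E_2=F_2\oplus R\eta_1\oplus R\eta_2\oplus R\zeta,\qquad E_3=F_3\oplus R\xi.$$
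For $e\in F_1$, $f\in F_2$, and $g\in F_3$, its differential is
\begin{align*}
\ell(e)&=\varphi(e),&\ell(\eps_i)&=x_i,\\
\ell(f)&=d(f)+\gamma(y_1f)\eps_2-\gamma(y_2f)\eps_1,&\ell(\eta_i)&=y_i-a\eps_i,\qquad\ell(\zeta)=x_1\eps_2-x_2\eps_1,\\
\ell(g)&=d(g)-\gamma(g)\zeta,&\ell(\xi)&=z-x_1\eta_2+x_2\eta_1-a\zeta.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:complex}
In the situation of Setup \ref{set:main}, the following hold.
\begin{enumerate}[\rm(1)]
\item The complex $E_\bullet$ is a free resolution of $R/J$. The ideal $J$ is admissible and $\grade J=\grade I$.
\item For $i=1,2$, multiplication by the class of $\eps_i$ on $\Tor^R_\bullet(R/J,k)$ is induced by the map $\sigma_i$ with
\begin{gather*}
\sigma_i(1)=\eps_i,\qquad\sigma_i(e)=y_ie+d(e)\eta_i,\qquad\sigma_i(f)=y_if,\\
\sigma_1(\eps_2)=\zeta=-\sigma_2(\eps_1),\qquad\sigma_2(\eta_1)=\xi=-\sigma_1(\eta_2),
\end{gather*}
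which is zero on $\eps_i$, $\eta_i$, $\zeta$, and $E_3$.
\item Define $\gamma'\in E_3^*$ by $\gamma'(F_3)=0$ and $\gamma'(\xi)=-1$. The pairing of the functional induced by $\gamma'$ is induced by the form $b:E_1\times E_2\to R$ with
$$b(e,f)=\gamma(ef),\qquad b(e,\zeta)=d(e),\qquad b(\eps_1,\eta_2)=1,\qquad b(\eps_2,\eta_1)=-1,$$
which is zero on all other pairs of summands.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part (1).} We have $d(z)=x_1y_2-x_2y_1$ and $y_iz=0$. With \eqref{eq:leib} this gives
\begin{align*}
\ell^2(f)&=-\gamma(z\,d(f))+x_2\gamma(y_1f)-x_1\gamma(y_2f)=0,\\
\ell^2(\eta_i)&=ax_i-\gamma(zy_i)-ax_i=0,\\
\ell^2(g)&=\gamma(y_1d(g))\eps_2-\gamma(y_2d(g))\eps_1-\gamma(g)(x_1\eps_2-x_2\eps_1)=0,\\
\ell^2(\xi)&=d(z)-x_1(y_2-a\eps_2)+x_2(y_1-a\eps_1)-a(x_1\eps_2-x_2\eps_1)=0,
\end{align*}
and clearly $\ell^2(\zeta)=0$. The elements $1,\eps_1,\eps_2,\zeta$ span a subcomplex $K_\bullet$, the Koszul complex on $x_1,x_2$. The quotient $E_\bullet/K_\bullet$ is the mapping cone of the map $K_{\geq1}\to F_{\geq1}$ given by $\eps_i\mapsto y_i$ and $\zeta\mapsto z$, which lifts the inclusion $(x_1,x_2)\subseteq I$. Its only homology is therefore $I/(x_1,x_2)$, in degree $1$. So $E_\bullet$ is acyclic provided that the connecting map
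$$I/(x_1,x_2)\to R/(x_1,x_2),\qquad d(e)\mapsto\varphi(e),$$
is injective. This can be checked at the minimal primes $P$ of $(x_1,x_2)$, which include all associated primes of $I/(x_1,x_2)$. In $R_P$ we have
$$\gamma(ze)=\theta_P\big(d(z)e+d(e)z\big)\equiv\theta_P(z)\,d(e)\pmod{(x_1,x_2)}.$$
Thus the connecting map is multiplication by the unit $a-\theta_P(z)$, and it is injective. The same formula shows that $J_P=I_P$. Hence $I$ and $J$ lie in the same primes of height $2$. Since $(x_1,x_2)\subseteq J\subseteq\m$ and $\pd_RR/J\leq3$, the ideal $J$ is admissible of the same grade as $I$.

\textbf{Part (2).} Exchanging the indices $1$ and $2$ while negating $\gamma$, $\zeta$, and $\xi$ preserves $\ell$ and exchanges $\sigma_1$ with $\sigma_2$. By Lemma \ref{lem:recog}(1), it is enough to check that $\ell\sigma_1+\sigma_1\ell=x_1$. This is clear on $K_\bullet$. On the other summands of $E_1$ and $E_2$ we compute
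\begin{align*}
\ell\sigma_1(e)&=x_1e-d(e)y_1+\gamma(ze)\eps_1+d(e)(y_1-a\eps_1)=x_1e-\sigma_1\ell(e),\\
\ell\sigma_1(f)&=x_1f-y_1d(f)-\gamma(y_1f)\zeta=x_1f-\sigma_1\ell(f),\\
\sigma_1\ell(\eta_1)&=x_1\eta_1,\\
\sigma_1\ell(\eta_2)&=z+x_2\eta_1-a\zeta=x_1\eta_2-\ell\sigma_1(\eta_2).
\end{align*}
The identity on $E_3$ follows from the one on $E_2$, because $\ell$ is injective on $E_3$.

\textbf{Part (3).} We verify the hypotheses of Lemma \ref{lem:recog}(2). First,
\begin{align*}
b(e,\ell(g))&=\gamma(e\,d(g))-\gamma(g)d(e)=0,& b(\eps_i,\ell(g))&=0,\\
b(e,\ell(\xi))&=\gamma(ez)-a\,d(e)=-\ell(e),& b(\eps_i,\ell(\xi))&=-x_i.
\end{align*}
Next let $w=f+c_1\eta_1+c_2\eta_2+c\zeta$. Then
$$\ell(w)=\big(d(f)+c_1y_1+c_2y_2\big)-\big(\gamma(y_2f)+ac_1+cx_2\big)\eps_1+\big(\gamma(y_1f)-ac_2+cx_1\big)\eps_2.$$
Since $d(f)f=0$, we obtain
\begin{align*}
b(\ell(w),w)={}&c_1\gamma(y_1f)+c_2\gamma(y_2f)+c(c_1x_1+c_2x_2)\\
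&-c_2\big(\gamma(y_2f)+ac_1+cx_2\big)-c_1\big(\gamma(y_1f)-ac_2+cx_1\big)=0.\qedhere
\end{align*}
\end{proof}

From now on we specify only the classes of $y_1,y_2,\gamma$ modulo $\m$, lift them by Remark \ref{rk:lift}, and omit bars. We write $A':=\Tor^R_\bullet(R/J,k)$. This is the homology of $\overline{E_\bullet}$, whose differential $\partial$ vanishes on $\overline{E_1}$ and on $\zeta$ and satisfies
\begin{equation}\label{eq:modm}
\partial f=\gamma(y_1f)\eps_2-\gamma(y_2f)\eps_1,\qquad\partial\eta_i=y_i,\qquad\partial g=-\gamma(g)\zeta,\qquad\partial\xi=y_1y_2.
\end{equation}

\begin{cor}\label{cor:up}
Suppose that $y_1y_2=0$ in $A$, that $\gamma(y_iA_2)=0$ for $i=1,2$, and that the nonzero elements among $y_1,y_2$ are linearly independent. Put $s_i=1$ if $y_i=0$ and $s_i=0$ otherwise. Put $t=1$ if $\gamma=0$ and $t=0$ otherwise. Then
\begin{gather*}
A_1'=A_1/\langle y_1,y_2\rangle\oplus\langle\eps_1,\eps_2\rangle,\qquad
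A_2'=A_2\oplus\langle s_1\eta_1,s_2\eta_2,t\zeta\rangle,\qquad
A_3'=\ker\gamma\oplus\langle\xi\rangle,
\end{gather*}
so $J$ has format $(m+s_1+s_2,\,n+t)$. Moreover, $\eps_1\eps_2=t\zeta$, and $\eps_ie=y_ie$ for $e\in A_1$. The ranks of $\eps_1$ and $\eps_2$ are
$$\big(p(y_1)+t,\ q(y_1)+s_2\big)\quad\text{and}\quad\big(p(y_2)+t,\ q(y_2)+s_1\big),$$
and the nonzero functional $\gamma'$ has rank $\rho(\gamma)+s_1+s_2$.
\end{cor}

\begin{proof}
The homology is read off from \eqref{eq:modm}. By Theorem \ref{thm:complex}(2), we have $\eps_1A_1'=y_1A_1\oplus\langle t\zeta\rangle$ and $\eps_1A_2'=y_1A_2\oplus\langle s_2\xi\rangle$, and symmetrically for $\eps_2$. By Theorem \ref{thm:complex}(3), the pairing of $\gamma'$ is the direct sum of the pairing of $\gamma$ and a pairing of rank $s_1+s_2$ between the $\eps_i$ and the surviving $\eta_i$.
\end{proof}

\section{Consequences for Tor Algebra Structures}\label{sec:tor}

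We begin with a bound on the ranks of a single element. It is a variant of the inequalities in \cite[Section 3]{Avr}, and we include a short proof.

\begin{lemma}\label{lem:mf}
Let $I$ be admissible of format $(m,n)$ and let $0\neq e\in A_1$. Then either $p(e)\leq n$ and $q(e)\leq m-3$, or else $m=n+2$ and $e$ has ranks $(m-1,n)$. The second case holds if $e$ is the class of a generator of $I$ outside $\m^2$.
\end{lemma}

\begin{proof}
Let $y\in F_1$ lift $e$ and put $x=d(y)\neq0$. The operator $D=d+y\cdot(-)$ satisfies $D^2=x$. Its components $D_1:F_1\oplus F_3\to F_0\oplus F_2$ and $D_0:F_0\oplus F_2\to F_1\oplus F_3$ thus form a matrix factorization of $x$ of size $m+n$. Their ranks modulo $\m$ are $p(e)$ and $1+q(e)$. Splitting off trivial factorizations as in \cite{Eis} leaves a factorization $(\Phi_1,\Phi_0)$ with entries in $\m$, of size $N=m+n-1-p(e)-q(e)$.

Let $P$ be a minimal prime of $x$. Since $I\not\subseteq P$, the complex $F_\bullet\otimes k(P)$ is exact. The blocks given by $d$ show that $D_1$ and $D_0$ have ranks at least $n+1$ and $m-1$ over $k(P)$. Equality holds, as $D_0D_1=0$ there. So $\Phi_1$ and $\Phi_0$ have ranks
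$$u=n+1-p(e)\quad\text{and}\quad v=m-2-q(e)$$
over $k(P)$, and $u+v=N$. If $u=0$, then $\det\Phi_0$ divides $x^N$ and lies in no minimal prime of $x$. It is then a unit, so $N=0$. Likewise $v=0$ forces $N=0$, and so does $x\notin\m^2$.

Hence either $u,v\geq1$ or $u=v=0$. In the latter case, the inequalities $p(e)\leq m-1$ and $q(e)\leq n$ give $m=n+2$.
\end{proof}

\begin{prop}\label{prop:climb}
Let $I$ be admissible of format $(m_0,n_0)$, and let $0\neq e\in A_1$ have ranks $(p_0,q_0)$. Let $i,j\geq0$ and
$$(m,n,p,q)=(m_0+j,\ n_0+i,\ p_0+i,\ q_0+j).$$
If $p\leq m-1$ and $q\leq n$, then there is an admissible ideal of the same grade and of format $(m,n)$ with a nonzero element of ranks $(p,q)$.
\end{prop}

\begin{proof}
Apply Corollary \ref{cor:up} with $y_1=e$, and let $\eps_1$ take over the role of $e$. There are three moves, which change the format and the ranks of $e$ as follows.
$$\begin{array}{l|l|l|l}
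&\text{data}&\text{available when}&\text{change}\\\hline
\text{(M1)}&y_2=0,\ \gamma=0&\text{always}&+(1,1,1,1)\\
\text{(M2)}&y_2\notin\langle e\rangle,\ ey_2=0,\ \gamma=0&p(e)<\rank_kA_1-1&+(0,1,1,0)\\
\text{(M3)}&y_2=0,\ \gamma\neq0,\ \gamma(eA_2)=0&q(e)<\rank_kA_3&+(1,0,0,1)
\end{array}$$
If $i\geq j$, apply (M2) $i-j$ times and then (M1) $j$ times. This is possible because $p_0+i-j\leq m_0-1$. If $j\geq i$, apply (M3) $j-i$ times and then (M1) $i$ times. This is possible because $q_0+j-i\leq n_0$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $I$ be admissible of format $(m,n)$ with $n\geq1$.
\begin{enumerate}[\rm(1)]
\item For $0\neq e\in A_1$, the ideal $I$ contains an ideal of grade $2$, format $(m,n)$, and class $\cH(p(e),q(e))$.
\item For $0\neq u\in\m$, the ideal $uI$ has grade $1$, format $(m,n)$, and class $\cH(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in F_1$ lift $e$, put $x=d(y)$, and choose $u\in\m$ such that $x,u$ is a regular sequence. The ideal $(x)+uI$ has grade $2$. Consider the DG-subalgebra
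$$F'_\bullet:=R\oplus(Ry+uF_1)\oplus uF_2\oplus uF_3\subseteq F_\bullet.$$
It is a minimal free complex with the same ranks as $F_\bullet$. If $cy+uw$ is a $1$-cycle, then $u$ divides $cx$ and hence $c$. So every $1$-cycle lies in $uF_1$, and $F_\bullet'$ resolves $R/((x)+uI)$. For $w,w'\in F_{\geq1}$ we have $y(uw)=u(yw)$ and $(uw)(uw')\in\m F'_\bullet$. Thus multiplication by $y$ keeps its ranks, and the products of the other basis elements vanish modulo $\m$.

(2) Use the DG-subalgebra $R\oplus uF_{\geq1}$ in the same way.
\end{proof}

For the rest of this section fix a grade $c\in\{2,3\}$. All ideals are admissible ideals of $R$ of grade $c$.

\begin{prop}\label{prop:T}
\begin{enumerate}[\rm(1)]
\item If a class $\cH(p,q)$ with $p\geq2$ occurs in format $(m,n-1)$, then $\cT$ occurs in format $(m,n)$.
\item If $\cT$ occurs in format $(m,n)$, then $n\geq3$ or $(m,n)=(3,2)$.
\end{enumerate}
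\end{prop}

\begin{proof}
We use the bases of Theorem \ref{thm:class} and take $y_1=e_1$, $y_2=e_2$ in both parts.

(1) Take $\gamma=0$. By Corollary \ref{cor:up}, the ideal $J$ has format $(m,n)$, and the pairwise products of $\eps_1,\eps_2,e_{p+1}$ are, up to sign, the independent elements $\zeta,f_1,f_2$. Since $n\geq2$, Observation \ref{obs:ranks}(d) shows that the class is $\cT$.

(2) Take any $\gamma\neq0$. By \eqref{eq:modm},
$$A_1'=A_1/\langle e_1,e_2\rangle\oplus\langle\eps_1,\eps_2\rangle,\qquad A_2'=A_2/\langle f_3\rangle,\qquad A_3'=\ker\gamma.$$
So $J$ has format $(m,n-1)$. The products $\eps_1e_3=-f_2$ and $\eps_2e_3=f_1$ are independent, so $p(e_3)\geq2$ in $A'$. By Lemma \ref{lem:mf}, either $2\leq n-1$, or $m=n+1$ and $2\leq p(e_3)=n$.
\end{proof}

The next theorem reduces the classes $\cB$ and $\cG$ to the other ones.

\begin{theorem}\label{thm:BG}
\begin{enumerate}[\rm(1)]
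\item Class $\cB$ occurs in format $(m,n)$ if and only if some ideal has format $(m-2,n-1)$.
\item For $r\geq2$, class $\cG(r)$ occurs in format $(m,n)$ if and only if some ideal of format $(m-2,n)$ has a nonzero functional of rank $r-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Sufficiency.} Apply Corollary \ref{cor:up} with $y_1=y_2=0$ in $A_1$. For (1), take $\gamma=0$. Then $J$ has format $(m,n)$, the element $\eps_1$ has ranks $(1,1)$, and $\gamma'$ has rank $2$. By Observation \ref{obs:ranks}, the class is $\cB$. For (2), take $\gamma\neq0$ of rank $r-2$. Then $J$ has format $(m,n)$, the element $\eps_1$ has ranks $(0,1)$, and $\gamma'$ has rank $r$. So the class is $\cG(r)$.

\textbf{Necessity.} Let $I$ have class $\cB$ or $\cG(r)$. Take $y_1=e_1$ and $y_2=e_2$, and let $\gamma$ be the coordinate function of $g_1$. By \eqref{eq:modm} we have $\partial f_1=\eps_2$ and $\partial f_2=-\eps_1$, so $A_1'=A_1/\langle e_1,e_2\rangle$ has dimension $m-2$.

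In class $\cB$ we have $\partial\xi=f_3\neq0$. Hence $A_3'=\ker\gamma$ has dimension $n-1$.

In class $\cG(r)$ we have $\partial\xi=0$. Hence $A_3'=\ker\gamma\oplus\langle\xi\rangle$ has dimension $n$, and $A_2'=\langle f_j\mid j\geq3\rangle$. The functional $\gamma'$ is nonzero on $\xi$. By Theorem \ref{thm:complex}(3), its pairing sends $(e_i,f_j)$ to $\gamma(e_if_j)$ for $i,j\geq3$, and so has rank $r-2$.
\end{proof}

\section{Examples and the Proof of the Main Theorem}\label{sec:ex}

We first construct Golod rings of grade $3$. Theorem \ref{thm:complex} does not compute all products, and here the remaining ones are excluded by a grading. The shape of the grading and the degree criterion for products are taken from \cite{GNW}. The argument below does not use the representation theory of that paper.

\begin{prop}\label{prop:golod}
For all $m\geq5$ and $n\geq2$, the ring $R$ has an ideal of grade $3$, format $(m,n)$, and class $\cH(0,0)$.
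\end{prop}

\begin{proof}
We consider rings $S$ obtained from a polynomial ring $R[X_1,\dots,X_N]$ by inverting all homogeneous elements outside $\M=(\m,X_1,\dots,X_N)$. Here $R$ has degree $0$ and the variables have arbitrary integer degrees. A graded $S$-module vanishes if and only if its localization at $\M$ does. So graded minimal resolutions exist, exactness can be tested over the regular local ring $S_\M$, and DG-products can be chosen homogeneous.

A \emph{weight} is a tuple $(\kappa;\lambda_1,\dots,\lambda_m\mid\mu_1,\dots,\mu_n)$ of positive integers with
$$\textstyle\sum\lambda_i=2\kappa-1\quad\text{and}\quad\sum\mu_j=\kappa-1$$
and the following property. Some $S$ has a homogeneous ideal $I$ such that $I_\M$ is perfect of grade $3$, the space $A_1$ has a basis of degrees $\kappa-\lambda_i$, the space $A_2$ is concentrated in degree $\kappa$, and $A_3$ has a basis of degrees $\kappa+\mu_j$. Three variables of degree $1$ give the weight $(2;1,1,1\mid1)$.

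The \emph{slack} of a pair $(\lambda_i,\lambda_j)$ with $i\neq j$, or of a pair $(\lambda_i,\mu_j)$, is $\kappa$ minus the sum of its entries. If every slack is positive, then $A_1^2=A_1A_2=0$ for degree reasons. We call such a weight \emph{good}.

\textbf{Step 1: a move on weights.} Choose two entries $\lambda,\lambda'$ on the left and one entry $\mu$ on the right, where any of the three may be a newly appended zero. Suppose that $\delta:=\kappa-\lambda-\lambda'-\mu>0$. We claim that adding $\delta$ to $\kappa,\lambda,\lambda',\mu$ gives a weight.

Let $w_1,w_2$ be the homogeneous basis elements of $F_1$ belonging to $\lambda,\lambda'$, and let $\gamma$ be the coordinate function on $F_3$ belonging to $\mu$. For an appended zero, take the element or function to be $0$. Adjoin variables $Y_{ij}$ and put $y_i=w_i+\sum_jY_{ij}e_j$, where $\{e_j\}$ is the basis of $F_1$. Choose their degrees so that $y_1$ and $y_2$ have degrees $\kappa-\lambda$ and $\kappa-\lambda'$. The elements $x_1,x_2$ are generic linear combinations of the generators of $I$, so they form a regular sequence. Adjoin one more variable $a$, of degree $\delta$. The primes $P$ and the maps $\theta_P$ can be defined before adjoining $a$, so $a-\theta_P(z)$ is a unit at $P$. Since $\delta>0$, the hypotheses $y_1y_2=0$ and $\gamma(y_iA_2)=0$ of Corollary \ref{cor:up} hold for degree reasons.

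The complex $E_\bullet$ is graded if we raise the degrees in $F_{\geq1}$ by $\delta$ and put
$$\deg\eps_i=\deg y_i,\quad\deg\eta_i=\deg y_i+\delta,\quad\deg\zeta=\kappa+\delta+\mu,\quad\deg\xi=\kappa+2\delta+\mu.$$
By Corollary \ref{cor:up}, the elements $\eta_1,\eta_2,\zeta$ survive in $A'$ exactly when $\lambda,\lambda',\mu$, respectively, is zero. They then have degree $\kappa+\delta$. The description of $A'_1$ and $A'_3$ in that corollary now proves the claim.

Under this move, a pair with no chosen entry gains $\delta$ in slack, and a pair with one chosen entry keeps its slack. The new slack of a pair of chosen entries is the old value of the third.

\textbf{Step 2: good weights exist in every format with $m\geq5$ and $n\geq2$.} Successively choosing the entries $(0,0\mid0)$, $(1,1\mid1)$, $(1,0\mid2)$, and $(2,2\mid2)$ gives
\begin{multline*}
(2;1,1,1\mid1)\to(4;2,2,1,1,1\mid2,1)\to(5;2,2,2,2,1\mid2,2)\\
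\to(7;3,2,2,2,2,2\mid4,2)\to(8;3,3,3,2,2,2\mid4,3).
\end{multline*}
The third and fifth weights are good, of formats $(5,2)$ and $(6,2)$.

Given a good weight of format $(m,2)$ with $m\geq6$, make the move $(\lambda_1,0\mid\mu_1)$. In the resulting weight, of format $(m+1,2)$, we have $\lambda_1+\mu_1=\kappa$, and all other slacks are positive. Thus $\mu_2=\lambda_1-1$, and $\lambda_1+\mu_2<\kappa$ gives $2\lambda_1\leq\kappa$. The two smallest of the other $m\geq6$ entries on the left, together with $\mu_2$, have sum at most
$$\tfrac13(2\kappa-1-\lambda_1)+\lambda_1-1<\kappa.$$
The move on these three entries gives a good weight of format $(m+1,2)$.

Given a good weight of format $(m,n)$ with $m\geq5$ and $n\geq2$, make the move $(\lambda_1,\lambda_2\mid0)$. In the resulting weight, of format $(m,n+1)$, we have $\lambda_1+\lambda_2=\kappa$, and all other slacks are positive. The other $m-2\geq3$ entries on the left have sum $\kappa-1$, and so do the $n+1\geq3$ entries on the right. Hence the two smallest of the former and the smallest of the latter have sum at most $\kappa-1$. The move on these three entries gives a good weight of format $(m,n+1)$.

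\textbf{Step 3: descent to $R$.} We now have a perfect ideal $I\subseteq S_\M$ of grade $3$, format $(m,n)$, and class $\cH(0,0)$. Let $h_1,\dots,h_m\in R[X]$ generate it. Let $B=\widehat R[[X]]$ be the completion of $S_\M$. The ring $B/IB$ is Cohen--Macaulay of dimension at least $N$. By prime avoidance, there is a $B/IB$-regular sequence $t_1,\dots,t_N$ that maps to a basis of $\M B/(\M^2B+\m B)$. The map $\widehat R\to B/(t_1,\dots,t_N)$ is a surjection of regular local rings of equal dimension, hence an isomorphism. If $\alpha_i\in\m\widehat R$ corresponds to $X_i$, then $(h_1(\alpha),\dots,h_m(\alpha))$ has height $3$.

Adding $\dim R-3$ suitable elements to this ideal gives a proper ideal containing some $\m^s\widehat R$. By Nakayama's lemma, that ideal is unchanged if each $\alpha_i$ is replaced by an element $\alpha_i'\in\m$ congruent to it modulo $\m^{s+1}\widehat R$. So $(h_1(\alpha'),\dots,h_m(\alpha'))\subseteq R$ has height at least $3$. Base change the minimal DG-algebra resolution of $S_\M/I$ along the local map $S_\M\to R$, $X_i\mapsto\alpha_i'$. The result is split exact at primes of height at most $2$, hence acyclic. It is minimal and has the same ranks and the same products modulo $\m$.
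\end{proof}

In what follows, $u_1,u_2,u_3$ is part of a regular system of parameters of $R$.

\begin{prop}\label{prop:grade3}
Every grade $3$ entry of class $\cC(3)$, $\cT$, or $\cH$ in Theorem \ref{thm:main} is realized in $R$.
\end{prop}

\begin{proof}
For $m\geq3$, the ideal
\begin{equation}\label{eq:hyp}
I_m:=\begin{cases}(u_1^2,u_2^2,u_3^2)&\text{if }m=3,\\(u_1,u_2)^{m-2}+(u_3^2)&\text{if }m\geq4\end{cases}
\end{equation}
is resolved by the tensor product of a Hilbert--Burch complex and the Koszul complex on $u_3^2$. It has format $(m,m-2)$, and the class of $u_3^2$ has ranks $(m-1,m-2)$. This realizes $\cC(3)$ and the entries (i). Starting from $I_3$, Theorem \ref{thm:BG}(2) also gives ideals of class $\cG(m)$ and format $(m,1)$ for all odd $m\geq5$.

For the other entries we use induction on $n$, treating $\cT$ before $\cH$ for each $n$.

\textbf{Class $\cT$.} By Proposition \ref{prop:T}(1), we need a class $\cH(p,q)$ with $p\geq2$ in format $(m,n-1)$. For $m=4$, use $\cH(3,2)$ if $n=3$ and $\cH(3,0)$ otherwise. For $m\geq5$, use $\cH(2,1)$ if $n=4$ and $m$ is odd, and $\cH(2,0)$ otherwise. All of these are listed, so they exist by induction.

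\textbf{Class $\cH(p,q)$, entries (ii) and (iii).} Put $m_0=m-q\geq4$ and $n_0=n-p\geq1$. The conditions of the list say that $n_0$ is odd if $m_0=4$, and that $m_0$ is even if $n_0=1$. We choose a starting ideal and an element $e$ as follows.
\begin{itemize}
\item If $n_0\geq2$, take format $(m_0,n_0)$ and $e$ idle. Use class $\cH(0,0)$ if $m_0\geq5$ (Proposition \ref{prop:golod}), and class $\cT$ if $m_0=4$.
\item If $n_0=1$ and $q\geq1$, take class $\cG(m_0+1)$ in format $(m_0+1,1)$, and $e$ of ranks $(0,1)$.
\item If $n_0=1$ and $q=0$, then $m$ is even and $n\geq3$. Take format $(m,2)$ and $e$ of ranks $(1,0)$. Use class $\cH(3,2)$ if $m=4$, and class $\cH(1,2)$ if $m\geq6$.
\end{itemize}
In each case Proposition \ref{prop:climb} gives an ideal of format $(m,n)$ with an element of ranks $(p,q)$. By Observation \ref{obs:ranks}(a), its class is $\cH(p,q)$, except possibly for five values of $(p,q)$. For these we have $m\geq5$, and we argue separately.

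\emph{Case $(0,0)$.} This is Proposition \ref{prop:golod}.

\emph{Case $(0,1)$.} Here $n_0\geq2$, and we apply (M3) once to an ideal with $A_1A_2=0$. Then $\gamma'$ has rank $1$ and $\eps_1$ has ranks $(0,1)$. The class is $\cH(0,1)$ by Observation \ref{obs:ranks}(c).

\emph{Cases $(1,1)$ and $(1,0)$.} Here $n\geq3$, so $n_0\geq2$. We apply (M1) once in the first case. In the second case we apply (M2) once to an ideal of class $\cH(0,0)$. Either way $\eps_1\eps_2\neq0$ and $\eps_2$ has ranks $(1,0)$, so Observation \ref{obs:ranks}(b) applies.

\emph{Case $(2,0)$.} By induction there is an ideal of format $(m,n-1)$ that has class $\cH(1,0)$ if $n\geq4$, and class $\cH(1,2)$ if $n=3$ (in which case $m$ is even). Apply (M2) with $e$ of ranks $(1,0)$ and $y_2$ idle. Then $\eps_1$ and $\eps_2$ have ranks $(2,0)$ and $(1,0)$ and a nonzero product, so Observation \ref{obs:ranks}(b) applies again.
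\end{proof}

\begin{prop}\label{prop:grade2}
Every grade $2$ entry of class $\cT$ or $\cH$ in Theorem \ref{thm:main} is realized in $R$.
\end{prop}

\begin{proof}
We first show that for $m\geq3$ and $n\geq0$ there is an admissible ideal of grade $2$ and format $(m,n)$ with $A_1^2=A_1A_2=0$. For $n=0$, take $(u_1,u_2)^{m-1}$ and apply Lemma \ref{lem:mf}. Given such an ideal of format $(m,n)$, the move (M2) yields format $(m,n+1)$ and class $\cH(1,0)$, by Observation \ref{obs:ranks}(b). As $m\geq3$, there is an idle element, and Lemma \ref{lem:scale}(1) gives class $\cH(0,0)$ in format $(m,n+1)$.

Now let $p\leq\min\{m-1,n\}$ and $q\leq\min\{m-3,n\}$. Start from the ideal of format $(m-q,n-p)$ just constructed. Proposition \ref{prop:climb} produces an element of ranks $(p,q)$ in format $(m,n)$, and Lemma \ref{lem:scale}(1) then gives class $\cH(p,q)$. For the entries with $m=n+2$ and $(p,q)=(m-1,n)$, apply Lemma \ref{lem:scale}(1) to the ideals \eqref{eq:hyp}.

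Finally, class $\cT$ is obtained from Proposition \ref{prop:T}(1), using $\cH(2,1)$ in format $(3,1)$, and $\cH(2,0)$ in format $(m,n-1)$ for $m,n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A regular local ring with a module of projective dimension $3$ has dimension at least $3$. It therefore suffices to show that the data occurring in $R$ are exactly those listed, and that they occur inside $\m^2$.

If an admissible ideal with $n\geq1$ is not contained in $\m^2$, then by Lemma \ref{lem:mf} and Observation \ref{obs:ranks} it has $m=n+2$ and class $\cC(3)$ or $\cH(m-1,n)$. These data are listed, and they were realized above by ideals contained in $I_m\subseteq\m^2$. So we may ignore the condition $I\subseteq\m^2$ from now on.

\textbf{Grade 1.} Since $R$ is factorial, such an ideal is $uI$ with $0\neq u\in\m$ and $I$ admissible of the same format. So $m\geq3$, and the class is $\cH(0,0)$ by Lemma \ref{lem:scale}(2). The same lemma and Proposition \ref{prop:grade2} realize every format with $m\geq3$.

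\textbf{Classes $\cC(3)$, $\cT$, and $\cH$.} Existence is given by Propositions \ref{prop:grade3} and \ref{prop:grade2}. In class $\cH(p,q)$ the bounds $p\leq m-1$ and $q\leq n$ are evident. The other conditions are necessary by Theorem \ref{thm:known} in grade $3$, and by Lemma \ref{lem:mf} and Proposition \ref{prop:T}(2) in grade $2$.

Together with Theorem \ref{thm:known}(1) and the Gorenstein ideals found in the proof of Proposition \ref{prop:grade3}, these results give the following table. It lists the formats in which there is an admissible ideal with the stated property.
$$\begin{array}{l|l|l}
&\text{grade }3&\text{grade }2\\\hline
\text{no condition}&(m,1),\ m\geq3\text{ odd};\ \ (\geq4,\geq2)&(\geq2,0);\ \ (\geq3,\geq1)\\
q<n&(4,\geq3);\ \ (\geq5,\geq2)&(\geq3,\geq1)\\
\text{class }\cH,\ q\geq1&(4,2);\ \ (5,\geq3);\ \ (\geq6,\geq2)&(3,1);\ \ (\geq4,\geq1)
\end{array}$$
For the last row in grade $3$, use $\cH(3,2)$ in format $(4,2)$, use $\cH(1,1)$ in format $(5,n)$ with $n\geq4$ even, and use $\cH(0,1)$ in the other formats shown. Format $(5,2)$ is excluded by the conditions in (iii).

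\textbf{Class $\cB$.} Theorem \ref{thm:BG}(1) and the first row of the table give exactly the listed formats.

\textbf{Class $\cG(r)$.} Let $\Sigma_r$ be the set of pairs $(m-r,n)$ such that $\cG(r)$ occurs in format $(m,n)$, in the given grade. Put
$$\Omega=\begin{cases}\{(4,\geq3)\}\cup\{(\geq5,\geq2)\}&\text{in grade }3,\\ \{(\geq3,\geq1)\}&\text{in grade }2,\end{cases}
\qquad
\omega=\begin{cases}(3,2)&\text{in grade }3,\\(2,1)&\text{in grade }2.\end{cases}$$
We apply Theorem \ref{thm:BG}(2) and Observation \ref{obs:ranks}. The second and third rows of the table give $\Sigma_2=\Omega$ and $\Sigma_3=\Omega\cup\{\omega\}$.

Functionals of rank $2$ occur exactly in the classes $\cG(2)$ and $\cB$. So $\Sigma_4$ consists of $\Sigma_2$ and the pairs $(m-2,n)$ with $(m,n)$ a format of class $\cB$. This gives $\Sigma_4=\Omega\cup\{\omega\}$.

Functionals of rank $3$ occur exactly in the classes $\cG(3)$ and $\cC(3)$. So $\Sigma_5=\Sigma_3\cup\{(0,1)\}$ in grade $3$, and $\Sigma_5=\Sigma_3$ in grade $2$.

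For $r\geq6$, functionals of rank $r-2$ occur exactly in class $\cG(r-2)$, so $\Sigma_r=\Sigma_{r-2}$. These sets are precisely the listed entries of class $\cG(r)$.
\end{proof}

\end{document}
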